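\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[The presentation of Nichols algebras of diagonal type]{A short proof of the presentation of Nichols algebras of diagonal type with finite root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Angiono's presentation of the Nichols algebras of diagonal type with finite root system, including the formula for the coefficients. Beyond standard facts on Nichols algebras, it uses only Kharchenko's PBW theory. The convexity of the lexicographic order on the PBW generators is obtained by rotating a single chain of subalgebras with skew derivations. Neither the theory of Weyl groupoids nor the classification of coideal subalgebras is needed.
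\end{abstract}

\maketitle

\section*{Introduction}

Nichols algebras of diagonal type include the positive parts of quantized enveloping algebras and of small quantum groups. In the Lifting Method \cite{AS} they are the starting point for the classification of pointed Hopf algebras over abelian groups, and to apply the method one has to know their defining relations.

Kharchenko \cite{Kh1} showed that each of these algebras has a PBW basis whose generators are indexed by Lyndon words. The degrees of the generators form the root system, and Heckenberger \cite{H2} listed the braidings for which it is finite. For all of them Angiono proved the following result, which later served to obtain minimal presentations and to prove generation in degree one \cite{An2}.

\begin{theorem}[\cite{An1}]\label{Thm:intro}
A Nichols algebra of diagonal type with finite root system is defined by finitely many relations of two kinds: powers of PBW generators vanish, and certain braided commutators of two PBW generators are explicit linear combinations of ordered monomials in the generators lying between them.
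\end{theorem}

The full statement is Theorem \ref{Thm:presentation} below. Its difficult part is the convexity of the order that the Lyndon words induce on the roots. In \cite{An1} convexity is deduced from the classification of graded coideal subalgebras by Heckenberger and Schneider \cite{HS1}, which rests on the reflection theory of \cite{AHS} and the Coxeter relations for Weyl groupoids \cite{HY}. Convex orders are then described by extending a theorem of Papi \cite{P} to groupoids, with the help of \cite{CH}. The survey \cite[\S 2.10]{AA} refers to the same tools. Root vectors can also be constructed with Lusztig isomorphisms, as in \cite{AY,HS2}, but these treatments again use the Weyl groupoid and the results of \cite{HS1}. We know of no earlier proof that avoids them.

We replace this theory by one statement, Proposition \ref{Prop:rotation}. Suppose that a Nichols algebra has a chain of coideal subalgebras whose Hilbert series lose one factor at a time, in degrees $\beta_1,\dots,\beta_M$. Then another Nichols algebra has such a chain in degrees
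$$-\beta_M,\ \beta_1,\ \dots,\ \beta_{M-1}.$$
The non-zero degrees of a Nichols algebra lie in an open half-space. So, by iteration, a hyperplane separates $\beta_1,\dots,\beta_k$ from $\beta_{k+1},\dots,\beta_M$, and this gives convexity. We never need to know which other coideal subalgebras exist, nor to know beforehand that the roots are real or have multiplicity one.

Several ideas come from earlier work. The isomorphism in Lemma \ref{Lemma:reflection} and the derivations used there are due to Heckenberger \cite{H1}; for quantum groups compare \cite[\S 38.1]{L}. We give a short proof that needs no smash product. Moving coideal subalgebras along a reflection is the method of \cite{HS1}, and the rotation imitates the familiar cyclic shift of a reduced expression of the longest element of a Weyl group. The use of the Lyndon chain, and the route from convexity to the relations through orthogonality and twisting, follow \cite{An1}. Finally, to show that the relations suffice we use the argument on words of \cite[\S 5]{Kh2}, in place of the nested inductions of \cite{An1}; see \cite{He} for a related general presentation. All these steps are proved here.

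Section \ref{section:preliminaries} collects the results that we quote, none of which involves a finiteness condition on the roots. Section \ref{section:convexity} contains the proof of convexity, and Section \ref{section:relations} that of the presentation. Section \ref{section:example} illustrates the rotation in rank three.

\medbreak\noindent\textbf{Notation.} The base field $\kk$ is algebraically closed of characteristic $0$, and $\N_0=\{0,1,2,\dots\}$. We write $(n)_q=1+q+\dots+q^{n-1}$ and $(n)_q!=(1)_q\cdots(n)_q$. Gradings are by $\Z^\theta$, with canonical basis $\alpha_1,\dots,\alpha_\theta$. The Hilbert series of a graded space $E$ is $\cH_E=\sum_\alpha(\dim E_\alpha)X^\alpha$, and $\bq_h(t)=\sum_{0\le n<h}t^n$ for $h\le\infty$. Subalgebras contain $1$.

\section{Preliminaries}\label{section:preliminaries}

In this section we fix conventions and state the facts on bilinear forms, PBW bases and twisting that we take from the literature.

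\subsection{Nichols algebras of diagonal type and skew derivations}

Let $V$ have basis $x_1,\dots,x_\theta$ and braiding $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$, with $q_{ij}\in\kk^\times$. Put $\deg x_i=\alpha_i$, and let $\chi$ be the bicharacter of $\Z^\theta$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. As an argument of a bicharacter, a homogeneous element stands for its degree. Thus the braided commutator is $[a,b]_c=ab-\chi(a,b)\,ba$.

The tensor algebra $T(V)$ and the Nichols algebra $\bB(V)=T(V)/I(V)$ are graded braided Hopf algebras in which the $x_i$ are primitive and
\begin{equation}\label{eq:coproduct}
\Delta(ab)=\chi(a_{(2)},b_{(1)})\;a_{(1)}b_{(1)}\ot a_{(2)}b_{(2)}.
\end{equation}

\begin{prop}[{\cite[Prop. 1.2.3]{L}, \cite[Prop. 2.10]{AS}}]\label{Prop:form}
If $\chi$ is symmetric, there is a symmetric bilinear form on $T(V)$ with
$$(1|1)=1,\qquad (x_i|x_j)=\delta_{ij},\qquad (ab|z)=(a|z_{(1)})(b|z_{(2)}).$$
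Components of different degrees are orthogonal, and the radical is $I(V)$. \qed
\end{prop}

Keep $\chi$ symmetric. Left and right multiplication by $x_j$ have adjoints $\partial_j(z)=(x_j|z_{(1)})\,z_{(2)}$ and $d_j(z)=z_{(1)}\,(x_j|z_{(2)})$, which act on $T(V)$ and on $\bB(V)$. Both send $x_k$ to $\delta_{jk}$, and by \eqref{eq:coproduct},
\begin{equation}\label{eq:leibniz}
\begin{aligned}
\partial_j(ab)&=\partial_j(a)\,b+\chi(a,x_j)\,a\,\partial_j(b),\\
d_j(ab)&=a\,d_j(b)+\chi(x_j,b)\,d_j(a)\,b.
\end{aligned}
\end{equation}
The description of the radical can be restated as follows.
\begin{itemize}
\item[($*$)] A homogeneous element of $T(V)$ is non-zero in $\bB(V)$ if and only if some composition of the $\partial_j$ sends it to a non-zero scalar. The same holds for the $d_j$.
\end{itemize}
Let $\tau$ be the antiautomorphism of $T(V)$ fixing the $x_j$. By \eqref{eq:leibniz} we have $\partial_j\tau=\tau d_j$, so $\tau$ descends to $\bB(V)$ by ($*$).

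\subsection{Lyndon words and the PBW basis}\label{subsection:pbw}

Here $\chi$ is arbitrary. Order the words in $x_1<\dots<x_\theta$ lexicographically, a word being greater than its proper beginnings. A non-empty word is \emph{Lyndon} if it is smaller than all its proper non-empty endings. Every word is a non-increasing product of Lyndon words. If $l$ is Lyndon and not a letter, write $l=vw$ with $w$ the smallest proper non-empty ending. Then $v$ and $w$ are Lyndon, $v<w$, and $\Sh(l)=(v,w)$ is the \emph{Shirshov decomposition}; see \cite[Chapter 5]{Lo}.

The \emph{hyperletters} are defined by $[x_i]_c=x_i$ and $[l]_c=[[v]_c,[w]_c]_c$ for $\Sh(l)=(v,w)$. By \cite[Lemma 5]{Kh1}, in $T(V)$ we have
\begin{equation}\label{eq:leading}
[l]_c=l+\text{a linear combination of greater words of the same degree}.
\end{equation}
Let $W_{\ge l}$ and $W_{>l}$ be the subalgebras of $\bB(V)$ generated by the hyperletters $[u]_c$ with $u\ge l$ and with $u>l$, respectively. Note that $W_{\ge x_1}=\bB(V)$. Let $S$ be the set of Lyndon words $l$ with $[l]_c\notin W_{>l}$. It contains the letters.

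\begin{theorem}[Kharchenko]\label{Thm:Kharchenko}
There are heights $h(u)\in\{2,3,\dots\}\cup\{\infty\}$, $u\in S$, such that for every Lyndon word $l$:
\begin{enumerate}
\item[(a)] the products $[u_1]_c^{n_1}\cdots[u_r]_c^{n_r}$ with $r\ge0$, $u_s\in S$, $u_1>\dots>u_r\ge l$ and $0<n_s<h(u_s)$ form a basis of $W_{\ge l}$;
\item[(b)] $\Delta(W_{\ge l})\subset\bB(V)\ot W_{\ge l}$. \qed
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2 and Lemma 10]{Kh1}, and (b) is \cite[Lemma 8]{Kh1}. In that paper the order on words is reversed, and the bracket $[\ ,\ ]_c$ goes with the bosonization of the coproduct $c^{-1}\Delta$, so the two tensor factors appear interchanged. By \cite[Corollary 2]{Kh1}, $S$ is also the set of Lyndon words that are not linear combinations in $\bB(V)$ of greater words of the same degree, which is the definition used in \cite{An1}.

The root system $\Delta^V_+$ is the family of degrees of the words in $S$. \textbf{From now on we assume that it is finite}, and write $S=\{l_1<\dots<l_M\}$. Put
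$$e_k=[l_k]_c,\qquad \beta_k=\deg l_k,\qquad h_k=h(l_k),\qquad q_k=\chi(\beta_k,\beta_k).$$
The element $e_k$ is called $x_{\beta_k}$ in \cite{An1}. Let $N_k=\inf\{n\ge1:(n)_{q_k}=0\}$. This is the order of $q_k$ if $q_k$ is a root of unity other than $1$, and $\infty$ otherwise. Finally, put $W_k=W_{\ge l_k}$, $W_{M+1}=\kk$, and
$$B_k=\{e_M^{n_M}\cdots e_k^{n_k}:0\le n_s<h_s\},\qquad C_k=\{e_k^{n_k}\cdots e_1^{n_1}:0\le n_s<h_s\}.$$
Thus $B_k$ is a basis of $W_k$, and $B=B_1$ is a basis of $\bB(V)$.

\subsection{Twisting}\label{subsection:twist}

Choose a symmetric matrix $(\hat q_{ij})$ with $\hat q_{ii}=q_{ii}$ and $\hat q_{ij}^{\,2}=q_{ij}q_{ji}$. Let $\hat V$ be the corresponding braided vector space; objects attached to it carry a hat. Define a bicharacter $\sigma$ by
$$\sigma(\alpha_i,\alpha_j)=\hat q_{ij}\,q_{ij}^{-1}\quad(i\le j),\qquad\sigma(\alpha_i,\alpha_j)=1\quad(i>j).$$
By \cite[Prop. 3.9, Rem. 3.10]{AS} there is a graded linear isomorphism $\Psi:\bB(\hat V)\to\bB(V)$ with $\Psi(\hat x_i)=x_i$ and
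\begin{equation}\label{eq:twist}
\Psi(ab)=\sigma(a,b)\,\Psi(a)\Psi(b),\qquad\Psi([a,b]_{\hat c})=\sigma(a,b)\,[\Psi(a),\Psi(b)]_c.
\end{equation}
Hence $\Psi([l]_{\hat c})=t_l\,[l]_c$, where $t_l=1$ for a letter and $t_l=\sigma(v,w)\,t_vt_w$ for $\Sh(l)=(v,w)$. So $\Psi$ maps $\hat W_{\ge l}$ onto $W_{\ge l}$ and $\hat W_{>l}$ onto $W_{>l}$. It follows that $V$ and $\hat V$ have the same set $S$ and, by comparing Hilbert series, the same heights. For $u=e_M^{n_M}\cdots e_1^{n_1}$ and $\hat u=\hat e_M^{\,n_M}\cdots\hat e_1^{\,n_1}$, formula \eqref{eq:twist} gives
\begin{equation}\label{eq:f}
\Psi(\hat u)=f(u)\,u,\qquad f(u)=\prod_{r<s}\sigma(\beta_s,\beta_r)^{n_rn_s}\prod_s\sigma(\beta_s,\beta_s)^{\binom{n_s}{2}}\,t_{l_s}^{\,n_s}.
\end{equation}

\section{Reflections and coideal subalgebras}\label{section:convexity}

Throughout this section $\chi$ is symmetric. We first compare the kernel of one derivation $\partial_i$ with the corresponding kernel in a second Nichols algebra. We then use this comparison to rotate the chain $W_1\supset\dots\supset W_M$.

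\subsection{The kernel of a skew derivation}\label{subsection:kernel}

For a basis $\Gamma=(\gamma_1,\dots,\gamma_\theta)$ of $\Z^\theta$, let $\bB_\Gamma$ be the Nichols algebra with generators $y_1,\dots,y_\theta$ and braiding matrix $(\chi(\gamma_j,\gamma_k))$, graded by $\deg y_j=\gamma_j$. Its homogeneous components are finite-dimensional, and its degrees lie in $\N_0\Gamma=\sum_j\N_0\gamma_j$. It has its own maps $\partial_j$, $d_j$, $\tau$, which satisfy \eqref{eq:leibniz} and ($*$) with $y_j$ in place of $x_j$.

Fix $\Gamma$ and an index $i$. Put $y=y_i$, $q=\chi(\gamma_i,\gamma_i)$, $K=\ker\partial_i$, and
$$D(a)=\chi(a,y)^{-1}\,ay-ya.$$
Then $K$ is a graded subalgebra, and
\begin{equation}\label{eq:D}
D(ab)=D(a)\,b+\chi(a,-\gamma_i)\,a\,D(b).
\end{equation}
For $j\ne i$ and $n\in\N_0$ put $z_{j,n}=D^n(y_j)$, $p_j=\chi(\gamma_i,\gamma_j)$, and
$$m_j=\inf\{n\in\N_0:\ (n+1)_q\,(1-q^np_j^2)=0\}\in\N_0\cup\{\infty\}.$$
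The next lemma is well known; see for instance \cite{H1}.

\begin{lema}\label{Lemma:kernel}
\begin{enumerate}
\item[(a)] The algebra $K$ is stable under $D$ and is generated by the $z_{j,n}$. If $E$ is a $\partial_i$-stable subalgebra of $\bB_\Gamma$ containing $y$, then the multiplication $\kk[y]\ot(E\cap K)\to E$ is bijective.
\item[(b)] For all $k$ and $n$,
\begin{equation}\label{eq:lowering}
d_k(z_{j,n+1})=\delta_{ik}\,q^{-n}p_j^{-1}\,(n+1)_q\,(1-q^np_j^2)\,z_{j,n}.
\end{equation}
Hence $z_{j,n}\ne0$ if and only if $n\le m_j$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) For homogeneous $a\in K$ we have $\partial_iD(a)=a-a=0$. So the subalgebra $K_0$ generated by the $z_{j,n}$ lies in $K$. It is $D$-stable by \eqref{eq:D}, whence $K_0y\subset yK_0+K_0$. Thus $\sum_ry^rK_0$ is a right ideal containing $1$, and every $a\in\bB_\Gamma$ can be written as
$$a=\sum_{r=0}^ny^ra_r,\qquad a_r\in K_0,\quad y^n\ne0.$$
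Then $\partial_i^n(a)=(n)_q!\,a_n$, and $(n)_q!=\partial_i^n(y^n)\ne0$ by ($*$). Induction on $n$ now shows three things. If $a=0$, all $a_r$ vanish. If $a\in E$, all $a_r$ lie in $E$. If $a\in K$, then $a=a_0$, so that $K=K_0$.

(b) From \eqref{eq:leibniz},
$$d_kD(a)=Dd_k(a)+\delta_{ik}\bigl(\chi(a,y)^{-1}-\chi(a,y)\bigr)\,a.$$
As $D(1)=0$ and $\chi(z_{j,r},y)=q^rp_j$, induction gives
$$d_k(z_{j,n+1})=\delta_{ik}\sum_{r=0}^n\bigl(q^{-r}p_j^{-1}-q^rp_j\bigr)\,z_{j,n},$$
which is \eqref{eq:lowering}. The last assertion follows from ($*$).
\end{proof}

Suppose that all $m_j$ are finite. Define a new basis $\Gamma'$ of $\Z^\theta$, and operators $\nabla_k$ of degree $-\gamma_k'$ on $\bB_\Gamma$, by
\begin{align*}
\gamma_i'&=-\gamma_i,&\nabla_i&=D,\\
\gamma_j'&=\gamma_j+m_j\gamma_i,&\nabla_j&=\partial_i^{m_j}\partial_j\qquad(j\ne i).
\end{align*}
Primes will mark the objects attached to $\Gamma'$ and the same index $i$.

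\begin{lema}\label{Lemma:reflection}
The $\nabla_k$ preserve $K$. There is an isomorphism of graded algebras $\phi:K\to\tau(K')\subset\bB_{\Gamma'}$ such that $\partial_k'\phi=\phi\nabla_k$ for all $k$.
\end{lema}

\begin{proof}
\emph{Step 1: $m_j'=m_j$, and hence $\Gamma''=\Gamma$.} Drop the index $j$. We have $q'=q$ and $p'=q^{-m}p^{-1}$. If $q^mp^2=1$, then $p'=p$ and we are done. Otherwise $(m+1)_q=0$, so $m'\le m$ and $q^{m+1}=1$. For $0\le n<m$, the minimality of $m$ gives $(n+1)_q\ne0$ and $q^n(p')^2=(q^{m-1-n}p^2)^{-1}\ne1$. So $m'=m$.

\emph{Step 2: the action of $\nabla_k$ on $K$.} For homogeneous $a,b\in K$,
\begin{equation}\label{eq:nabla}
\nabla_k(ab)=\nabla_k(a)\,b+\chi(a,\gamma_k')\,a\,\nabla_k(b).
\end{equation}
For $k=i$ this is \eqref{eq:D}. For $k\ne i$ it follows from \eqref{eq:leibniz}, since $\partial_i$ kills $a$ and $b$. On the generators $z_{j,n}$, $0\le n\le m_j$, we have
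\begin{equation}\label{eq:table}
\nabla_k(z_{j,n})=\begin{cases}z_{j,n+1}&\text{if }k=i,\ n<m_j,\\ \lambda_j&\text{if }k=j,\ n=m_j,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
with scalars $\lambda_j$. Indeed, $z_{j,m_j+1}=0$, and in the remaining cases of the last line the degree falls outside $\N_0\Gamma$. Moreover $\lambda_j\ne0$. For by ($*$), some composition of one $\partial_j$ and $m_j$ copies of $\partial_i$ is non-zero on $z_{j,m_j}$, and $\partial_j$ must act first because $z_{j,m_j}\in K$. By \eqref{eq:nabla} and \eqref{eq:table}, $\nabla_k(K)\subset K$.

\emph{Step 3: construction of $\phi$.} Apply \eqref{eq:lowering} in $\bB_{\Gamma'}$, and use $\partial_k'\tau=\tau d_k'$ and Step 1. We can then choose non-zero multiples $w_{j,n}$ of $\tau(z'_{j,m_j-n})$, starting from $w_{j,m_j}=\lambda_jy_j'$, so that \eqref{eq:table} holds with $\partial_k'$ and $w$ in place of $\nabla_k$ and $z$. The $w_{j,n}$ generate $\tau(K')$, and $\deg w_{j,n}=\gamma_j+n\gamma_i=\deg z_{j,n}$.

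Let $R$ be the subalgebra of $K\times\tau(K')$ generated by the pairs $(z_{j,n},w_{j,n})$. It is graded, its component of degree $0$ is $\kk(1,1)$, and it projects onto both factors. By \eqref{eq:leibniz}, \eqref{eq:nabla} and \eqref{eq:table}, it is stable under each $\nabla_k\times\partial_k'$. If $R$ contained $(0,b)$ with $b\ne0$ homogeneous, then it would contain $(0,1)$ by ($*$), which is impossible. So $R$ is the graph of a surjective morphism of graded algebras $\phi:K\to\tau(K')$ with $\partial_k'\phi=\phi\nabla_k$.

In particular $\dim K_\alpha\ge\dim K'_\alpha$ for all $\alpha$. By Step 1 we may exchange $\Gamma$ and $\Gamma'$. So the dimensions are equal, and $\phi$ is bijective.
\end{proof}

\subsection{Flags and convexity of the order on the PBW generators}

We retain from the chain of the $W_k$ only its stability under the derivations and its Hilbert series.

\begin{defn}
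Let $\eta_1,\dots,\eta_M\in\N_0\Gamma\setminus\{0\}$. A \emph{flag of type} $(\eta_1,\dots,\eta_M)$ in $\bB_\Gamma$ is a chain $\bB_\Gamma=E_1\supset\dots\supset E_M$ of graded subalgebras, stable under all $\partial_j$, such that for some $\nu_1,\dots,\nu_M\in\{2,3,\dots\}\cup\{\infty\}$,
$$\cH_{E_k}=\prod_{s=k}^M\bq_{\nu_s}(X^{\eta_s}),\qquad1\le k\le M.$$
\end{defn}

\begin{prop}\label{Prop:rotation}
If $\bB_\Gamma$ has a flag of type $(\eta_1,\dots,\eta_M)$, then for some basis $\Gamma'$ the algebra $\bB_{\Gamma'}$ has a flag of type $(-\eta_M,\eta_1,\dots,\eta_{M-1})$.
\end{prop}

\begin{proof}
Take $0\ne a\in E_M$ of degree $\eta_M$, and an index $i$ with $\partial_i(a)\ne0$. As $\partial_i(a)\in E_M$, we have $\eta_M-\gamma_i\in\N_0\eta_M$, which forces $\eta_M=\gamma_i$. Thus $E_M$ contains $y=y_i$ and has its degrees in $\N_0\gamma_i$, so $E_M=\kk[y]$. We use the notation of Subsection \ref{subsection:kernel} for this $i$. By Lemma \ref{Lemma:kernel}(a),
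\begin{equation}\label{eq:hilbert}
\cH_{E_k\cap K}=\cH_{E_k}/\cH_{E_M}=\prod_{s=k}^{M-1}\bq_{\nu_s}(X^{\eta_s}).
\end{equation}

For $k=1$ this shows that $\eta_1,\dots,\eta_{M-1}$ are degrees of $K$, so none of them lies in $\N_0\gamma_i$. It also shows that every degree of $K$ is a sum of these vectors. If $z_{j,n}\ne0$, its degree $\gamma_j+n\gamma_i$ must therefore be a single $\eta_s$. Hence all $m_j$ are finite, and Lemma \ref{Lemma:reflection} applies. Put
$$E_1'=\bB_{\Gamma'},\qquad E_{k+1}'=\phi(E_k\cap K)\quad(1\le k<M).$$

Each $E_k$ contains $y$ and is stable under all $\partial_j$. So $E_k\cap K$ is stable under all $\nabla_j$, and $E_{k+1}'$ is stable under all $\partial_j'$. Its Hilbert series is \eqref{eq:hilbert}; in particular $\eta_s\in\N_0\Gamma'$ for $s<M$. Finally, Lemma \ref{Lemma:kernel}(a) for $\Gamma'$ gives
$$\cH_{E_1'}=\cH_{\kk[y']}\,\cH_{K'}=\bq_\nu(X^{-\eta_M})\,\cH_K$$
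for some $2\le\nu\le\infty$. So the $E_k'$ form a flag of the required type.
\end{proof}

\begin{theorem}\label{Thm:separation}
For each $k$ there is a linear form $\mu:\Z^\theta\to\Z$ which is positive on $\beta_1,\dots,\beta_k$ and negative on $\beta_{k+1},\dots,\beta_M$.
\end{theorem}

\begin{proof}
By Theorem \ref{Thm:Kharchenko}, $W_1\supset\dots\supset W_M$ is a flag of type $(\beta_1,\dots,\beta_M)$ in $\bB(V)$. After $M-k$ applications of Proposition \ref{Prop:rotation} we reach a flag of type $(-\beta_{k+1},\dots,-\beta_M,\beta_1,\dots,\beta_k)$ in some $\bB_\Gamma$. These vectors lie in $\N_0\Gamma\setminus\{0\}$, so we can take for $\mu$ the sum of the coordinates in the basis $\Gamma$.
\end{proof}

In particular the order $\beta_1<\dots<\beta_M$ is convex. We only use the following consequence.

\begin{cor}\label{Cor:convex}
If $\beta_k=\sum_{s\ge k}n_s\beta_s$ with $n_s\in\N_0$, then $n_k=1$ and $n_s=0$ for $s>k$.
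\end{cor}

\begin{proof}
Applying $\mu$ gives $n_k\ge1$, and all $\beta_s$ lie in $\N_0^\theta\setminus\{0\}$.
\end{proof}

\section{Presentation by generators and relations}\label{section:relations}

For a symmetric braiding, one computation gives the orthogonality of the PBW basis, its norms, the heights and the power relations. The commutator relations follow from it. We then pass to arbitrary braidings and show that no other relations are needed.

\begin{prop}\label{Prop:orthogonal}
Let $\chi$ be symmetric. For arbitrary exponents $r_k,n_k\in\N_0$,
\begin{equation}\label{eq:norm}
\bigl(e_M^{r_M}\cdots e_1^{r_1}\,\big|\,e_M^{n_M}\cdots e_1^{n_1}\bigr)=\prod_{k=1}^M\delta_{r_k,n_k}\,(n_k)_{q_k}!\,(e_k|e_k)^{n_k}.
\end{equation}
Moreover $(u|u)\ne0$ for all $u\in B$, $h_k=N_k$ for all $k$, and $e_k^{N_k}=0$ in $\bB(V)$ if $N_k<\infty$.
\end{prop}

\begin{proof}
Fix $k$. The adjoint of right multiplication by $e_k$ is $\xi(z)=z_{(1)}\,(e_k|z_{(2)})$, and $\xi(e_k)=(e_k|e_k)$. By Corollary \ref{Cor:convex}, $\beta_k$ is neither a degree of $W_{k+1}$ nor a sum of two non-zero degrees of $W_k$. Combine this with Theorem \ref{Thm:Kharchenko}(b). The first fact gives $\xi(W_{k+1})=0$. The second shows that, for $a,b\in W_k$, a term of \eqref{eq:coproduct} contributes to $\xi(ab)$ only if $a_{(2)}$ or $b_{(2)}$ has degree $0$. Therefore
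\begin{equation}\label{eq:xi}
\xi(ab)=a\,\xi(b)+\chi(\beta_k,b)\,\xi(a)\,b,\qquad a,b\in W_k\text{ homogeneous}.
\end{equation}
So $\xi(we_k^n)=(n)_{q_k}(e_k|e_k)\,we_k^{n-1}$ for $w\in W_{k+1}$. For $v,w\in W_{k+1}$ and $r\ge n$ we obtain
$$(ve_k^r\,|\,we_k^n)=\bigl(v\,\big|\,\xi^r(we_k^n)\bigr)=\delta_{r,n}\,(n)_{q_k}!\,(e_k|e_k)^n\,(v|w).$$
As the form is symmetric, the outer terms also agree for $r<n$. Using this for $k=1,\dots,M$ in turn gives \eqref{eq:norm}.

Thus $B$ is an orthogonal basis for a non-degenerate form, and its elements have non-zero norm. By \eqref{eq:norm}, $(e_k|e_k)\ne0$ and $h_k\le N_k$. If $h_k<\infty$, then $e_k^{h_k}$ is orthogonal to all of $B$ by \eqref{eq:norm}, so it is zero. Its norm then vanishes, which gives $N_k\le h_k$.
\end{proof}

\begin{lema}\label{Lemma:commutator}
Let $\chi$ be symmetric and $1\le i<j\le M$. Then, in $\bB(V)$,
$$[e_i,e_j]_c=\sum_{\substack{u\in(B_i\cap C_j)\setminus\{e_je_i\}\\ \deg u=\beta_i+\beta_j}}\frac{(e_ie_j|u)}{(u|u)}\;u.$$
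\end{lema}

\begin{proof}
Since $e_ie_j\in W_i$, orthogonality gives $e_ie_j=\sum_{u\in B_i}(e_ie_j|u)(u|u)^{-1}u$, and only monomials of degree $\beta_i+\beta_j$ contribute.

Suppose that $u\notin C_j$, so that $u$ begins with some $e_k$, $k>j$. Let $W_k^+$ be the span of $B_k\setminus\{1\}$, and consider the right ideal $P=W_k^+\,\bB(V)$. As $\bB(V)$ is spanned by $W_kC_{k-1}$, the space $P$ is spanned by $W_k^+C_{k-1}$, that is, by $B\setminus C_{k-1}$. So $P$ is orthogonal to $e_i$ and to $e_j$. Now $\Delta(e_k)\in e_k\ot1+\bB(V)\ot W_k^+$, whence $\Delta(u)\in P\ot\bB(V)+\bB(V)\ot P$. It follows that
$$(e_ie_j|u)=(e_i|u_{(1)})(e_j|u_{(2)})=0.$$

For $u=e_je_i$, formula \eqref{eq:xi} with $k=i$ gives
$$(e_ie_j|e_je_i)=(\xi(e_ie_j)|e_j)=\chi(\beta_i,\beta_j)\,(e_i|e_i)(e_j|e_j)=\chi(\beta_i,\beta_j)\,(u|u).$$
Moving this term to the left-hand side proves the lemma.
\end{proof}

Now let $\chi$ be arbitrary. With the notation of Subsection \ref{subsection:twist}, put
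\begin{equation}\label{eq:coefficients}
c_{i,j}^u=\frac{f(u)\,(\hat e_i\hat e_j\,|\,\hat u)}{\sigma(\beta_i,\beta_j)\,t_{l_i}t_{l_j}\,(\hat u\,|\,\hat u)},\qquad1\le i<j\le M,\quad u\in B.
\end{equation}
Here the form is that of $\bB(\hat V)$, and $(\hat u|\hat u)\ne0$ is given by \eqref{eq:norm}. These are the scalars of \cite{An1}. (Any non-zero values $(\hat x_i|\hat x_i)$ are allowed there. This rescales the form on each homogeneous component and does not affect \eqref{eq:coefficients}.)

\begin{theorem}[Angiono]\label{Thm:presentation}
Let $(V,c)$ be a finite-dimensional braided vector space of diagonal type with finite root system. Then $\bB(V)$ is presented by the generators $x_1,\dots,x_\theta$ and the relations
\begin{align}
e_k^{N_k}&=0,\label{eq:powers}\\
[e_i,e_j]_c&=\sum_{\substack{u\in(B_i\cap C_j)\setminus\{e_je_i\}\\ \deg u=\beta_i+\beta_j}}c_{i,j}^u\,u,\label{eq:serre}
\end{align}
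where $k$ runs over the indices with $N_k<\infty$, and $(i,j)$ over the pairs with $i<j$, $\Sh(l_il_j)=(l_i,l_j)$ and $l_il_j\notin S$. The monomials $e_M^{n_M}\cdots e_1^{n_1}$ with $0\le n_k<N_k$ form a basis of $\bB(V)$. In particular, the ideal $I(V)$ is finitely generated.
\end{theorem}

\begin{proof}
Apply Proposition \ref{Prop:orthogonal} and Lemma \ref{Lemma:commutator} to $\hat V$, which has the same $S$, $h_k$ and $q_k$ as $V$. We get $h_k=N_k$, which is the assertion about the basis. By \eqref{eq:twist} and \eqref{eq:f}, $\Psi$ turns the relations found in $\bB(\hat V)$ into \eqref{eq:powers} and \eqref{eq:serre}. So the ideal $J$ of $T(V)$ generated by these relations is contained in $I(V)$.

Call a word \emph{standard} if it equals $l_M^{n_M}\cdots l_1^{n_1}$ with $0\le n_k<N_k$. There are at most $\dim\bB(V)_\alpha$ standard words of degree $\alpha$, so it is enough to show that they span $T(V)/J$. Call a word \emph{reducible} if it is congruent modulo $J$ to a linear combination of greater words of the same degree. A word with a reducible factor is reducible. As each degree contains finitely many words, it is enough to find a reducible factor in every non-standard word.

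Write such a word as a non-increasing product of Lyndon words. We see that it has a factor $l_k^{N_k}$ or a Lyndon factor outside $S$. The word $l_k^{N_k}$ is reducible by \eqref{eq:powers} and \eqref{eq:leading}.

In the other case, take a shortest Lyndon factor $l\notin S$. It is not a letter, so by minimality $\Sh(l)=(l_i,l_j)$ for some $i<j$. Thus \eqref{eq:serre} is imposed for this pair. Its left-hand side is $[l]_c$, and its right-hand side is the expansion of $[l]_c$ in the basis $B$. Since $[l]_c\in W_{>l}=\bigcup_{l'>l}W_{\ge l'}$, Theorem \ref{Thm:Kharchenko}(a) shows that every $u$ with $c_{i,j}^u\ne0$ in this sum begins with some $e_s$ such that $l_s>l$. By \eqref{eq:leading}, all words occurring in such a $u$ are at least $l_s$, hence greater than $l$. Applying \eqref{eq:leading} to $[l]_c$, we conclude that $l$ is reducible.
\end{proof}

\section{An example with $\dim V=3$}\label{section:example}

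We follow the rotation in one of the examples of \cite{An1}. Let $\chi$ be symmetric with $q_{11}=q_{22}=q_{33}=-1$, and suppose that $q_{12}^2$, $q_{13}^2$, $q_{23}^2$ are different from $1$ and have product $1$. The words in $S$ are
$$x_1<x_1x_2<x_1x_3<x_1x_3x_2<x_2<x_2x_3<x_3.$$
The first three applications of Proposition \ref{Prop:rotation} reflect at $\beta_7=\alpha_3$, $\beta_6=\alpha_2+\alpha_3$ and $\beta_5=\alpha_2$. They produce the bases
\begin{gather*}
(\alpha_1+\alpha_3,\ \alpha_2+\alpha_3,\ -\alpha_3),\qquad(\alpha_1+\alpha_3,\ -\alpha_2-\alpha_3,\ \alpha_2),\\
(\alpha_1+\alpha_2+\alpha_3,\ -\alpha_3,\ -\alpha_2).
\end{gather*}
Each basis contains the next root to be moved. The sum of the coordinates in the last basis takes the values $3,2,2,1,-1,-2,-1$ on $\beta_1,\dots,\beta_7$, so it is a form $\mu$ as in Theorem \ref{Thm:separation} for $k=4$. For the pair $(i,j)=(1,6)$, relation \eqref{eq:serre} expresses $[x_1,[x_2,x_3]_c]_c$ as a linear combination of $e_4$ and $e_5e_3$.

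\end{document}
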